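\documentclass[12pt,twoside]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Cycle $M$-bases and planarity]{Cycle $M$-bases and a planarity criterion for chip-firing on cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A cycle $M$-basis of a graph is a basis of its lattice of integer flows that consists of signed
cycles and whose Gram matrix is an $M$-matrix. Such a basis defines a chip-firing game on cycles,
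which for the faces of a plane graph is chip-firing on the dual graph. Dochtermann, Meyers,
Samavedam and Yi found cycle $M$-bases for $K_5$ and $K_{3,3}$ and asked whether every graph has
one. We show that the answer is no. A linearly independent family of signed cycles of $K_{3,n}$
with pairwise nonpositive inner products has at most $36n/19$ members, so $K_{3,n}$ has no cycle
$M$-basis for $n\ge20$. Moreover, every nonplanar graph gives rise to a counterexample: a graph is
planar if and only if all of its series--parallel extensions have cycle $M$-bases. The same
condition characterises the cographic matroids among the regular ones. There are counterexamples
of maximum degree three, crossing number one and arbitrarily large girth, and for $t\ge5$ almost
every graph without a $K_t$ minor is a counterexample.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a connected graph with a fixed orientation and let $f_1,\dots,f_g$ be a basis of its
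lattice of integer flows. The Gram matrix $(\ip{f_i}{f_j})$ is called a \emph{dual Laplacian} of
$G$, and its cokernel is the critical group of $G$ \cite{BHN,DMSY}. It defines a game in which
chips sit on the $f_i$ and firing $f_i$ subtracts the $i$th row of the matrix. For this to be a
chip-firing game, firing one site must not remove chips from another, that is,
$\ip{f_i}{f_j}\le0$ for $i\ne j$. A positive definite matrix with this sign pattern is an
\emph{$M$-matrix}. If in addition every $f_i$ is the signed incidence vector of a simple cycle, the
basis is a \emph{cycle $M$-basis}. Dochtermann, Meyers, Samavedam and Yi introduced these bases
and left the following question open \cite[Sections~1 and~4]{DMSY}.

\begin{question}[Dochtermann, Meyers, Samavedam and Yi]\label{q:main}
Does every graph have a cycle $M$-basis?
\end{question}

The question asks for a substitute for the dual of a plane graph. The bounded faces of a
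$2$-connected plane graph form a cycle $M$-basis, and the game is then the sandpile model of Dhar
\cite{Dhar} on the dual graph. By a theorem of Merino \cite{Merino}, its superstable
configurations count the spanning trees by internal activity. Much of the theory needs only an
$M$-matrix. Every configuration stabilises (Gabrielov \cite{Gabrielov}), and every equivalence
class contains a unique $z$-superstable configuration (Guzm\'an and Klivans \cite{GK}). A positive
answer would therefore give a chip-firing game on the cycles of any graph, with as many
$z$-superstable configurations as spanning trees. The cycle systems of Corry, Dochtermann,
McClain, Perkinson and Yi \cite{CycleSystems} are a different substitute for the faces, in which
no signs are used.

Three things are shown in \cite{DMSY}. First, if arbitrary integer flows are allowed in place of
cycles then an $M$-basis always exists, because every lattice has a basis with pairwise nonpositive
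inner products (see also \cite{Kumar}). Second, $K_5$ and $K_{3,3}$ have cycle $M$-bases, found by
computer. Third, a cycle $M$-basis of a nonplanar complete or complete bipartite graph cannot
consist of shortest cycles alone. We know of no earlier example of a graph without a cycle
$M$-basis.

Stronger requirements are known to force planarity. If no edge lies in more than two cycles of
the basis, this is Mac Lane's criterion \cite{MacLane}, which Smith, Traldi and Watkins have
related to the trace of a dual Laplacian \cite{STW}. If the Gram matrix of an $M$-basis has
nonnegative row sums, then it is the reduced Laplacian of a graph, and planarity follows from the
theorem of Su and Wagner that the flow lattice determines a regular matroid up to coloops
\cite{SuWagner}. Neither result applies to Question~\ref{q:main}. Two cycles of an $M$-basis may
traverse an edge in the same direction, provided they traverse another edge in opposite
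directions, and the bases of $K_5$ and $K_{3,3}$ depend on such cancellations.

We answer Question~\ref{q:main} in the negative by bounding the amount of cancellation. Call a
family of vectors \emph{obtuse} if its pairwise inner products are nonpositive.

\begin{theorem}[Theorem~\ref{thm:bipartite}]\label{thm:intro-bipartite}
A linearly independent obtuse family of signed cycles of $K_{3,n}$ has at most $36n/19$ members.
In particular $K_{3,n}$ has no cycle $M$-basis for $n\ge20$.
\end{theorem}

The second theorem shows that the cancellations available in a nonplanar graph can always be
destroyed by subdividing and doubling edges. It holds for regular matroids.

\begin{theorem}[Theorem~\ref{thm:criterion}]\label{thm:intro-criterion}
A regular matroid without loops or coloops is cographic if and only if each of its
series--parallel extensions has a cycle $M$-basis. In particular a loopless bridgeless graph is
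planar if and only if each of its series--parallel extensions has a cycle $M$-basis.
\end{theorem}

Both obstructions apply to bases of the real flow space, so they do not come from integrality.
For Theorem~\ref{thm:intro-bipartite} we count the directed edges used by the family, as in the
classical proof that $K_{3,3}$ fails Mac Lane's criterion. Two cycles that share a directed edge
must share two of the $n$ vertices of degree three. The cycles through two given such vertices can
be placed on a circle of length twelve in such a way that cancellation occurs only between nearby
points or between hexagons on the same vertices (Lemma~\ref{lem:pairs}). This leaves too little
cancellation for a basis (Lemma~\ref{lem:surplus}). For Theorem~\ref{thm:intro-criterion} we
replace every element by a long chain of parallel pairs. A dimension count forces all but
boundedly many of the resulting two-element circuits into the basis, and no cancellation is
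possible on any of those (Lemma~\ref{lem:rigid}).

Section~\ref{sec:prelim} recalls flows, signed circuits and the cographic case.
Sections~\ref{sec:bipartite} and~\ref{sec:criterion} prove the two theorems and can be read
independently. Section~\ref{sec:applications} gives applications to graphs of maximum degree three
and to minor-closed classes, and Section~\ref{sec:outlook} lists the cases that our methods do not
decide.

\section{Preliminaries}\label{sec:prelim}

\subsection{Flows and signed circuits}

Our matroid terminology is that of \cite{Oxley}. Let $M$ be a regular matroid on a set $E$,
represented by a totally unimodular matrix $A$. Its \emph{flow space} is
$Z(M)=\ker A\subseteq\R^E$, with the standard inner product, and its \emph{flow lattice} is
$Z(M)\cap\Z^E$. Another choice of $A$ changes $Z(M)$ only by signs of coordinates, which does not
affect inner products. Any matrix with row space $Z(M)$ represents the dual matroid $M^*$.

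Each circuit of $M$ is the support of exactly two vectors of $Z(M)\cap\{0,\pm1\}^E$, which are
negatives of one another. These are the \emph{signed circuits}. For a graph $G$ we take $A$ to be
the incidence matrix of an orientation. The signed circuits are then the simple cycles with a
direction of traversal, and $\dim Z(G)=|E|-|V|+1$ when $G$ is connected.

\begin{definition}\label{def:basis}
An \emph{obtuse circuit basis} of $M$ is a basis of the vector space $Z(M)$ consisting of signed
circuits with pairwise nonpositive inner products. It is a \emph{cycle $M$-basis} if it also
generates the flow lattice.
\end{definition}

For graphs this is the definition of \cite{DMSY}. The letter $M$ in the name refers to
$M$-matrices and not to the matroid.

\subsection{Darts and cographic matroids}

A \emph{dart} is an element of $E\times\{+1,-1\}$. A signed circuit $v$ \emph{uses} the darts
$(e,v_e)$ with $v_e\ne0$. Write $|v|$ for the number of darts used by $v$ and $a(v,w)$ for the
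number used by both $v$ and $w$. By the Bonferroni inequality, every family $\BB$ of signed
circuits satisfies
\begin{equation}\label{eq:darts}
  2|E|\ \ge\ \sum_{v\in\BB}|v|-\sum_{\{v,w\}\subseteq\BB}a(v,w).
\end{equation}
Here and below, a sum over $\{v,w\}$ runs over unordered pairs of distinct members.

The next lemma is standard. Part (b) is a signed form of the criterion of Mac Lane \cite{MacLane},
which Welsh extended to binary matroids \cite{Welsh}.

\begin{lemma}\label{lem:cographic}
Let $M$ be a regular matroid.
\begin{enumerate}[label=(\alph*)]
\item If $M$ is cographic, then it has a cycle $M$-basis.
\item If $Z(M)$ is spanned by signed circuits no two of which share a dart, then $M$ is cographic.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), the flow lattice is the orthogonal sum of those of the components of $M$. So we may assume
that $M$ is connected, and the case of a single element is trivial. Then $M=M(H)^*$ for a loopless
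connected graph $H$ without a cut vertex, and the flow lattice of $M$ is the lattice of integer
cuts of $H$. The signed stars of all vertices but one form a basis of this lattice, and each star
is a bond because $H$ has no cut vertex. The inner product of two stars is minus the number of
edges joining their centres.

For (b), take the signed circuits as the rows of a matrix. Each column contains at most one $+1$
and at most one $-1$. After appending the negative of the sum of the rows, each column is zero or
contains exactly one $+1$ and one $-1$. This is the incidence matrix of a directed graph, and its
row space is $Z(M)$. Hence $M^*$ is graphic.
\end{proof}

\section{Obtuse families in \texorpdfstring{$K_{3,n}$}{K(3,n)}}\label{sec:bipartite}

\subsection{Squares, hexagons and labels}

Orient the edges of $K_{3,n}$ away from the side with three vertices. A flow is then a real
$3\times n$ matrix whose rows and columns sum to zero. The flows supported on $k\ge1$ given columns
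form a space of dimension $2(k-1)$. A signed circuit is a \emph{square}, with four edges and two
nonzero columns, or a \emph{hexagon}, with six edges and three nonzero columns. By the
\emph{columns} of a signed circuit we mean its nonzero columns. Each is one of the vectors
\begin{gather*}
  r_0=\mathbf e_1-\mathbf e_2,\qquad r_1=\mathbf e_1-\mathbf e_3,\qquad r_2=\mathbf e_2-\mathbf e_3,\\
  r_3=\mathbf e_2-\mathbf e_1,\qquad r_4=\mathbf e_3-\mathbf e_1,\qquad r_5=\mathbf e_3-\mathbf e_2,
\end{gather*}
indexed by $\Z/6$. If column $i$ of $v$ is $r_z$, we call $z_i(v)=z$ the \emph{label} of $v$ at $i$.
We have $\ip{r_z}{r_{z'}}=2\cos(\pi(z-z')/3)$, so a common column of two signed circuits
contributes as follows.
\begin{center}
\begin{tabular}{@{}lcccc@{}}
\toprule
difference of labels & $0$ & $\pm1$ & $\pm2$ & $3$\\
\midrule
contribution to $\ip vw$ & $2$ & $1$ & $-1$ & $-2$\\
contribution to $a(v,w)$ & $2$ & $1$ & $0$ & $0$\\
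\bottomrule
\end{tabular}
\end{center}

The columns of a flow add up to the zero vector. So the labels of a square are $(z,z+3)$, and
those of a hexagon, read from left to right, have one of the two forms $(z,z+2,z+4)$ and
$(z,z+4,z+2)$. Two hexagons with the same columns and different forms are \emph{twins}. The three
differences between the labels of twins are $0,2,4$ or $1,3,5$ in some order, and we call the twins
\emph{even} or \emph{odd} accordingly.

For the rest of this section $\BB$ is a linearly independent obtuse family of signed circuits of
$K_{3,n}$. Independence gives two facts that we use repeatedly:
\begin{enumerate}[label=(I\arabic*)]
\item $\BB$ does not contain both $v$ and $-v$.
\item At most two members of $\BB$ are supported within two given columns, and at most four within
      three given columns.
\end{enumerate}

\begin{example}[A running example]\label{ex:running}
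In $K_{3,3}$ take the signed circuits with labels
\[
  v_1=(2,4,0),\qquad v_2=(4,0,2),\qquad v_3=(0,3,\cdot),\qquad v_4=(2,0,4),
\]
where the dot is a zero column. Their Gram matrix is tridiagonal, with diagonal $(6,6,4,6)$ and
entries $-3$ next to the diagonal. Its determinant is $81$, the number of spanning trees and hence
the determinant of the flow lattice \cite{BHN}. So this is a cycle $M$-basis, in agreement with
\cite{DMSY}. The hexagon $v_4$ is an even twin of both $v_1$ and $v_2$. The circuits $v_1$ and
$v_3$ share a dart in the second column, which is cancelled in the first.
\end{example}

\subsection{The circuits through two columns}

For columns $i<j$ let $\BB_{ij}$ be the set of members of $\BB$ whose columns include $i$ and $j$.

\begin{definition}\label{def:position}
The \emph{type} of $v\in\BB_{ij}$ is the integer $\tau(v)\in\{2,3,4\}$ with
$z_j(v)=z_i(v)+\tau(v)$ in $\Z/6$. Its \emph{position} is
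\[
  p(v)=2z_i(v)+\tau(v)\in\Z/12 .
\]
The \emph{distance} $d(v,w)\in\{0,\dots,6\}$ is the distance between $p(v)$ and $p(w)$ on the cycle
$\Z/12$. All three notions depend on the pair $ij$.
\end{definition}

Squares have type $3$ and odd position, while hexagons have type $2$ or $4$ and even position. Two
hexagons with the same columns have different types if and only if they are twins. Two signed
circuits with the same columns and the same type are at distance $6$ only if they are negatives of
one another.

\begin{lemma}[Shared darts]\label{lem:pairs}
Let $v,w$ be distinct members of $\BB$.
\begin{enumerate}[label=(\alph*)]
\item If they have at most one common column, then $a(v,w)=0$.
\item If they are twins, then $a(v,w)=2$. Their distances with respect to their three pairs of
      columns are $2,2,6$ for even twins and $4,4,0$ for odd twins.
\item If they lie in $\BB_{ij}$ and are not twins, then $d(v,w)\ge3$. Moreover $a(v,w)=1$ if their
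      types differ and $d(v,w)\le4$, and $a(v,w)=0$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) and the first claim of (b) are read off the table above.

For $v,w\in\BB_{ij}$ put $\delta=\tau(w)-\tau(v)$ and $d=d(v,w)$. Choose an integer $x$
representing $z_i(w)-z_i(v)$ with $-6\le 2x+\delta\le6$. The label differences in columns $i$ and
$j$ are then $x$ and $x+\delta$, and $d=|2x+\delta|$. For twins $\delta=\pm2$. The pairs of
differences $\{0,2\}$, $\{-2,0\}$, $\{2,4\}$ give $d=2,2,6$, and the pairs $\{1,3\}$, $\{-3,-1\}$,
$\{-1,1\}$ give $d=4,4,0$. This proves (b).

For (c), suppose first that $v$ and $w$ have three common columns. As they are not twins, they have
the same type and all three label differences equal $x$. From $\ip vw\le0$ we get $|x|\ge2$, so
$d\ge4$ and $a(v,w)=0$. Otherwise $i$ and $j$ are their only common columns, and
\[
  0\ \ge\ \ip vw=2\cos\frac{\pi x}{3}+2\cos\frac{\pi(x+\delta)}{3}
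  =4\cos\frac{\pi d}{6}\,\cos\frac{\pi\delta}{6}.
\]
The last factor is positive because $|\delta|\le2$, so $d\ge3$. The two label differences have
absolute values $(d\mp|\delta|)/2$, and $d\equiv\delta\pmod 2$. This leaves six cases.
\begin{center}
\begin{tabular}{@{}lcccccc@{}}
\toprule
$(|\delta|,d)$ & $(0,4)$ & $(0,6)$ & $(1,3)$ & $(1,5)$ & $(2,4)$ & $(2,6)$\\
\midrule
differences & $2,2$ & $3,3$ & $1,2$ & $2,3$ & $1,3$ & $2,4$\\
$a(v,w)$ & $0$ & $0$ & $1$ & $0$ & $1$ & $0$\\
\bottomrule
\end{tabular}
\end{center}
The last row is as claimed.
\end{proof}

We record three consequences for distinct members of $\BB_{ij}$:
\begin{enumerate}[label=(P\arabic*)]
\item Two members at distance at most $2$ are twins.
\item Two members of the same type are at distance $4$ or $6$. So each type occurs at most three
      times.
\item Two members with the same type and the same columns, for instance two squares, are at
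      distance exactly $4$. This uses (I1).
\end{enumerate}

\subsection{The surplus of a pair}

We now distribute the shared darts among the pairs of columns.

\begin{definition}\label{def:surplus}
The \emph{weight} of two distinct members $v,w$ of $\BB_{ij}$ is
\[
  \omega_{ij}(v,w)=
  \begin{cases}
    2/3 & \text{if $v$ and $w$ are even twins},\\
    1   & \text{if their types differ and } d(v,w)\in\{3,4\},\\
    0   & \text{otherwise}.
  \end{cases}
\]
The \emph{surplus} of the pair $ij$ is
$\chi_{ij}=|\BB_{ij}|-\sum_{\{v,w\}\subseteq\BB_{ij}}\omega_{ij}(v,w)$. The pair is \emph{full} if
$\BB_{ij}$ consists of six hexagons, one of each type at each of three positions $p$, $p+4$, $p+8$.
\end{definition}

The first two cases do not overlap, by Lemma~\ref{lem:pairs}(b).

\begin{lemma}[Total surplus]\label{lem:total}
We have $3|\BB|+\sum_{i<j}\chi_{ij}\le6n$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pairs}, $a(v,w)$ is the sum of $\omega_{ij}(v,w)$ over the pairs $ij$ with
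$v,w\in\BB_{ij}$. For even twins this reads $2=\frac23+\frac23+\frac23$, and for odd twins
$2=1+1+0$. Suppose that $\BB$ has $q$ squares and $h$ hexagons. A square lies in one of the sets
$\BB_{ij}$ and a hexagon in three, so
\[
  \sum_{i<j}\chi_{ij}=q+3h-\sum_{\{v,w\}\subseteq\BB}a(v,w).
\]
Adding $3|\BB|=3q+3h$ gives the right side of \eqref{eq:darts}, whose left side is $6n$.
\end{proof}

\begin{example}\label{ex:surplus}
In Example~\ref{ex:running}, the positions of $v_1,\dots,v_4$ for the pair $12$ are $6,10,3,8$. The
two pairs of twins have weight $2/3$ each, and $\omega_{12}(v_1,v_3)=1$. So $\chi_{12}=5/3$. The
other two pairs of columns carry the three hexagons only, and $\chi_{13}=\chi_{23}=5/3$.
Lemma~\ref{lem:total} reads $17\le18$.
\end{example}

For a basis, $|\BB|=2n-2$ and the total surplus is at most $6$, however large $n$ is. The next
lemma bounds the surplus of each pair from below.

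\begin{lemma}[Local surplus]\label{lem:surplus}
If the pair $ij$ is full, then $\chi_{ij}=0$. If it is not full and $\BB_{ij}\ne\emptyset$, then
$\chi_{ij}\ge1/3$.
\end{lemma}
\begin{proof}
For a full pair all distances are $0$ or $4$, so there are no even twins, and exactly six weights
equal $1$. Hence $\chi_{ij}=0$. Assume from now on that the pair is not full and that
$\BB_{ij}\ne\emptyset$.

Suppose first that $\BB_{ij}$ contains twins $v,w$ at distance $6$. Every other hexagon of
$\BB_{ij}$ is within distance $2$ of $v$ or of $w$, so by (P1) it has the same columns as they do.
By (I2) the number $h$ of hexagons in $\BB_{ij}$ is $2$, $3$ or $4$. By (P3) the hexagons with the
type of $v$ have positions congruent to $p(v)$ modulo $4$, and the others have positions congruent
to $p(v)+2$. So the hexagons have distinct positions, and any two of different types are even
twins. The hexagons alone therefore contribute at least
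\[
  h-\tfrac23\lfloor h^2/4\rfloor\ \ge\ \tfrac43
\]
to $\chi_{ij}$. A square is at distance at least $3$ from both $v$ and $w$, so it lies at one of
the two points midway between them. These points are at distance $6$, so by (P3) there is at most
one square. It has positive weight with $v$ and $w$ only, and it changes the surplus by $1-2=-1$.
Hence $\chi_{ij}\ge1/3$.

Suppose now that there are no twins at distance $6$. Let $\Gamma$ be the graph on $\BB_{ij}$ whose
edges are the pairs of positive weight. These are the pairs of different types at distance $2$, $3$
or $4$. Call an edge \emph{short} if its distance is $2$. The short edges have weight $2/3$ and the
others have weight $1$, so
\begin{equation}\label{eq:euler}
  \chi_{ij}=|V(\Gamma)|-|E(\Gamma)|+\tfrac13\,\#\{\text{short edges}\}.
\end{equation}
A hexagon $u$ has at most one neighbour with position in $p(u)+\{2,3,4\}$. Indeed two such
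neighbours would be twins by (P1), and then one of them would have the type of $u$. Likewise $u$
has at most one neighbour with position in $p(u)-\{2,3,4\}$. By (I2) there are at most two squares
in $\BB_{ij}$, and we treat the three possibilities in turn.

\emph{No square.} Then $\Gamma$ has maximum degree at most two, so $|E(\Gamma)|\le|V(\Gamma)|$. If
$\chi_{ij}<1/3$, then by \eqref{eq:euler} every vertex has degree two and no edge is short. So for
each hexagon, at position $p$ say, there is a hexagon of the other type at $p+4$. Repeating this
step produces both types at each of $p$, $p+4$, $p+8$, and by (P2) there are no further hexagons.
The pair is then full, contrary to assumption.

\emph{One square $s$.} Measure positions from $p(s)$. By (P1) the hexagons lie in $\{3,5,7,9\}$.
By (P2) each type occurs at most twice there, so there are at most four hexagons. Each hexagon is
adjacent to at most one hexagon of larger position and at most one of smaller position. So
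$\Gamma-s$ is a disjoint union of paths along which the position increases. The neighbours of $s$
are the hexagons at $3$ and at $9$. A path is thus joined to $s$ by two edges if it runs from $3$
to $9$, and by at most one edge otherwise. If no path runs from $3$ to $9$, then $\Gamma$ is a
forest and $\chi_{ij}\ge1$. A path from $3$ to $9$ has steps $2$ or $4$ adding up to $6$, so it has
a short edge and at least three vertices. There is room for only one such path. In that case
$|E(\Gamma)|\le|V(\Gamma)|$, and \eqref{eq:euler} gives $\chi_{ij}\ge1/3$.

\emph{Two squares.} By (P3) we may measure positions so that the squares lie at $0$ and $4$. By
(P1) the hexagons lie in $\{7,9\}$, so by (P2) their number $h$ is at most two. Each hexagon is
adjacent to exactly one square, and the squares are not adjacent. Hence $|E(\Gamma)|\le h+1$ and
$|V(\Gamma)|=h+2$, which gives $\chi_{ij}\ge1$.
\end{proof}

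\begin{lemma}[Full pairs]\label{lem:full}
At most one of the three pairs of columns of a hexagon of $\BB$ is full.
\end{lemma}
\begin{proof}
Let $T$ be the set of columns of the hexagon, and let $S$ be the set of vectors $\pm v$ with
$v\in\BB$ a hexagon on $T$. Suppose that the pair $ij$ in $T$ is full, and let $k$ be the third
column. Every hexagon $v\in\BB$ on $T$ has a partner $w\in\BB_{ij}$ of the other type at the same
position, and by (P1) the partner also has columns $T$. Listed in the order $i,j,k$, the labels of
these two hexagons are
\[
  (z,\,z+2,\,z+4)\qquad\text{and}\qquad(z-1,\,z+3,\,z+1)
\]
for some $z$. Each is obtained from the other by exchanging columns $i$ and $j$ and adding $3$ to
all labels, and adding $3$ is negation. So $S$ is invariant under the exchange of columns $i$
and $j$.

If two pairs in $T$ were full, then $S$ would be invariant under all six permutations of $T$. The
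six images of a hexagon are distinct. No two of them are negatives of one another, since all their
labels have the same parity. So $\BB$ would have six members on $T$, contradicting (I2).
\end{proof}

\subsection{Proof of the bound}

\begin{theorem}\label{thm:bipartite}
Every linearly independent obtuse family $\BB$ of signed circuits of $K_{3,n}$ satisfies
$|\BB|\le36n/19$. Consequently, for $n\ge20$ the graph $K_{3,n}$ has no obtuse circuit basis, and
hence no cycle $M$-basis.
\end{theorem}
\begin{proof}
Let $H$ be the graph on the $n$ columns whose edges are the pairs $ij$ that are not full and have
$\BB_{ij}\ne\emptyset$. Let $c$ be its number of components. The two columns of a square of $\BB$
are adjacent in $H$, since a full pair carries no square. The three columns of a hexagon of $\BB$
lie in one component by Lemma~\ref{lem:full}. So each member of $\BB$ is supported within a
component. A component with $k$ columns supports at most $2(k-1)$ independent flows, and therefore
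$|\BB|\le2(n-c)$.

The graph $H$ has at least $n-c$ edges. Lemmas~\ref{lem:total} and~\ref{lem:surplus} now give
\[
  6n\ \ge\ 3|\BB|+\frac{n-c}{3}\ \ge\ 3|\BB|+\frac{|\BB|}{6}=\frac{19}{6}\,|\BB| .
\]
A basis has $2n-2$ members, and $2n-2\le36n/19$ holds only for $n\le19$.
\end{proof}

\section{A planarity criterion}\label{sec:criterion}

In this section $M$ is a regular matroid without loops or coloops on a nonempty set $E$. Loops and
coloops can be deleted without affecting either the existence of a cycle $M$-basis or the property
of being cographic. We write $g=\dim Z(M)\ge1$, and $N$ for the number of signed circuits of $M$. A
\emph{series--parallel extension} of $M$ is a matroid obtained from it by a sequence of series
extensions and parallel extensions. For a graph these are realised by subdividing and doubling
edges.

\subsection{Chains of digons}

\begin{definition}\label{def:chain}
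For $L\ge1$ let $M^{[L]}$ be obtained from $M$ by replacing each element by $L$ elements in series,
and then each of these by two parallel elements. Its ground set is
$E\times\{1,\dots,L\}\times\{0,1\}$. The \emph{cell} $(e,k)$ is the parallel pair
$\{(e,k,0),(e,k,1)\}$.
\end{definition}

A vector $y$ is a flow of $M^{[L]}$ if and only if, for each $e$, the sum $y_{e,k,0}+y_{e,k,1}$ is
independent of $k$, and these sums form a flow $\pi(y)$ of $M$. The linear map
$\pi\colon Z(M^{[L]})\to Z(M)$ is onto. Its kernel has the basis
\[
  \delta_{e,k}=\mathbf e_{(e,k,0)}-\mathbf e_{(e,k,1)},
\]
with one vector for each cell. Hence
\begin{equation}\label{eq:dim}
  \dim Z(M^{[L]})=g+L|E| .
\end{equation}

There are two kinds of signed circuits in $M^{[L]}$. One that contains a whole cell is a
\emph{digon} $\pm\delta_{e,k}$. Any other is a \emph{lift} of a signed circuit $c$ of $M$: it has
the entry $c_e$ on exactly one element of each cell $(e,k)$ with $c_e\ne0$, and is zero elsewhere.
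A lift $v$ of $c$ satisfies $\pi(v)=c$.

\begin{lemma}[No cancellation on long chains]\label{lem:rigid}
Let $L\ge2N$ and let $\BB$ be an obtuse circuit basis of $M^{[L]}$. If $v,w\in\BB$ are distinct
lifts, then $\pi(v)$ and $\pi(w)$ share no dart.
\end{lemma}
\begin{proof}
Call a cell \emph{closed} if one of its two digons belongs to $\BB$, and \emph{open} otherwise. Let
$x$ be the number of open cells. By independence $\BB$ contains exactly $L|E|-x$ digons, so by
\eqref{eq:dim} it contains $g+x$ lifts.

We first bound $x$. The inner product of two lifts of the same signed circuit is the size of the
intersection of their supports. So two such lifts in $\BB$ have disjoint supports. Since a cell has
two elements, each signed circuit of $M$ has at most two lifts in $\BB$. Thus $g+x\le2N$, and
$x<L$.

Now consider a closed cell $(e,k)$. After renaming its elements we may assume that
$\delta_{e,k}\in\BB$. Let $u\in\BB$ be a lift, so that $\ip{u}{\delta_{e,k}}\le0$. If
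$\pi(u)_e=1$, this forces $u$ to use the element $(e,k,1)$. If $\pi(u)_e=-1$, it forces $u$ to use
$(e,k,0)$. The cell therefore contributes $1$ to $\ip vw$ when $\pi(v)_e=\pi(w)_e\ne0$, and $0$ in
all other cases. In particular a closed cell never contributes a negative amount.

Suppose that $\pi(v)_e=\pi(w)_e\ne0$ for some $e\in E$, and let $x_e$ be the number of open cells
over $e$. The $L-x_e$ closed cells over $e$ contribute $1$ each to $\ip vw$. The open cells over
$e$ contribute $0$ or $1$. Each of the other $x-x_e$ open cells contributes at least $-1$. Hence
\[
  \ip vw\ \ge\ (L-x_e)-(x-x_e)=L-x>0,
\]
which is impossible in an obtuse family.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm:criterion}
Let $M$ be a regular matroid without loops or coloops, with $N$ signed circuits. The following are
equivalent.
\begin{enumerate}[label=(\alph*)]
\item $M$ is cographic.
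\item Every series--parallel extension of $M$ has a cycle $M$-basis.
\item $M^{[L]}$ has an obtuse circuit basis for some $L\ge2N$.
\end{enumerate}
For the matroid of a graph $G$, these conditions hold if and only if $G$ is planar.
\end{theorem}
\begin{proof}
Graphic matroids are closed under series and parallel extension, and duality exchanges the two
operations. So a series--parallel extension of a cographic matroid is cographic, and
Lemma~\ref{lem:cographic}(a) gives (a)$\Rightarrow$(b). The implication (b)$\Rightarrow$(c) holds
because $M^{[L]}$ is a series--parallel extension of $M$.

For (c)$\Rightarrow$(a), let $\BB$ be an obtuse circuit basis of $M^{[L]}$. The map $\pi$ is onto
and vanishes on the digons, so the signed circuits $\pi(v)$, for $v$ a lift in $\BB$, span $Z(M)$.
By Lemma~\ref{lem:rigid} no two of them share a dart. So $M$ is cographic by
Lemma~\ref{lem:cographic}(b).

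The last claim is Whitney's theorem that the matroid of a graph is cographic exactly when the
graph is planar \cite{Whitney}.
\end{proof}

\begin{example}\label{ex:k33}
The graph $K_{3,3}$ has nine cycles of length four and six of length six, so $N=30$. It has a cycle
$M$-basis by Example~\ref{ex:running}. If each of its edges is replaced by a chain of sixty digons,
the resulting graph $K_{3,3}^{[60]}$ has none. Subdividing every edge of a graph once doubles all
inner products, so the counterexample $G^{[2N]}$ attached to a nonplanar graph $G$ can always be
turned into a simple one.
\end{example}

\section{Applications}\label{sec:applications}

\subsection{Graphs of maximum degree three}

The graphs of Theorem~\ref{thm:bipartite} are $3$-connected but have vertices of large degree.
Theorem~\ref{thm:criterion} yields counterexamples that are much closer to being planar.

\begin{corollary}\label{cor:subcubic}
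There are simple $2$-connected graphs of maximum degree three, crossing number one and arbitrarily
large girth that have no obtuse circuit basis.
\end{corollary}
\begin{proof}
Replace each edge of $K_{3,3}$ by a chain in which $61$ single edges, the \emph{links}, alternate
with $60$ digons. There are $549$ links in all. Then replace each edge of each digon by a path of
length $s\ge550$, and call the result $G_s$. This graph is simple and $2$-connected, with maximum
degree three and girth $2s$. It contains a subdivision of $K_{3,3}$. A drawing of $K_{3,3}$ with one
crossing gives a drawing of $G_s$ in which only two links cross. So its crossing number is one.

Contracting the links and undoing the subdivisions gives a linear isomorphism $v\mapsto\bar v$ from
$Z(G_s)$ to $Z(K_{3,3}^{[60]})$ that takes signed circuits to signed circuits. For signed circuits
$v,w$ we have $\ip vw=s\ip{\bar v}{\bar w}+\varepsilon$, where $\varepsilon$ is the contribution of
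the links and $|\varepsilon|\le549<s$. Since $\ip{\bar v}{\bar w}$ is an integer, $\ip vw\le0$
implies $\ip{\bar v}{\bar w}\le0$. An obtuse circuit basis of $G_s$ would thus give one of
$K_{3,3}^{[60]}$, contradicting Theorem~\ref{thm:criterion}.
\end{proof}

\subsection{Minor-closed classes}

We use the following form of the pendant appearances theorem \cite{McDiarmid}. Let $\mathcal A$ be
a proper minor-closed class of simple graphs whose excluded minors are $2$-connected, and let
$H\in\mathcal A$ be connected. Then, with probability $1-e^{-\Omega(n)}$, a uniformly random member
of $\mathcal A$ on the vertex set $\{1,\dots,n\}$ contains an induced copy of $H$ joined to the rest
of the graph by exactly one edge.

\begin{corollary}\label{cor:random}
Fix $t\ge5$. Among the simple graphs on $\{1,\dots,n\}$ with no $K_t$ minor, the proportion that
have a cycle $M$-basis is $e^{-\Omega(n)}$.
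\end{corollary}
\begin{proof}
The graph $K_{3,20}$ has treewidth three, so it has no $K_t$ minor. By the theorem just quoted it is
a block of all but an exponentially small proportion of the graphs in question. The flow space of a
graph is the direct sum of the flow spaces of its blocks, and every circuit lies in one block. So an
obtuse circuit basis of a graph contains one for each block, and Theorem~\ref{thm:bipartite}
applies.
\end{proof}

\section{Limitations of the methods and open questions}\label{sec:outlook}

We have no reason to think that the constant $36/19$ in Theorem~\ref{thm:bipartite} is sharp. Its
proof allows every pair of columns to have the least possible surplus at the same time. Together
with Example~\ref{ex:running}, the theorem leaves sixteen values of $n$ undecided.

\begin{question}
For which $n$ with $4\le n\le19$ does $K_{3,n}$ have a cycle $M$-basis?
\end{question}

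Each of our arguments relies on a restriction on the cycles. In $K_{3,n}$ they are short, and in
$M^{[L]}$ they follow a bounded number of routes. Complete graphs have neither property.

\begin{question}
Does $K_n$ have a cycle $M$-basis for only finitely many $n$?
\end{question}

Finally, both proofs use that the members of the basis are circuits. The $M$-bases that exist for
every graph by \cite{DMSY} may have large entries, and our results do not show that this is
unavoidable.

\begin{question}
Is there a constant $c$ such that the flow lattice of every graph has an obtuse basis with all
entries in $[-c,c]$?
\end{question}

\end{document}
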